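\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xn}{X_{\mathrm{N}}}
\newcommand{\xt}{X_{\mathrm{T}}}
\newcommand{\AO}{\mathcal{A}_\Omega}
\newcommand{\CO}{\mathcal{C}^{1,1}(\overline{\Omega},\R^3)}

\title{Shape sensitivity of electromagnetic cavities\\ via inward perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We give a short proof of the theorem of Lamberti and Zaccaron that the elementary symmetric functions of the eigenvalues of an electromagnetic cavity depend real-analytically on its shape and satisfy a Hadamard formula. By linearity, the formula has to be checked only for perturbations that push the wall inward. For these it follows by extending the perturbed field by zero and splitting one integral in two. No transformed coefficient is differentiated, and the eigenvectors are not assumed to be of class $H^2$.

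\section{Introduction}

The subject of this paper is the way in which the resonances of a perfectly conducting cavity change when its wall is deformed. By a cavity we mean a bounded connected open set $\Omega\subset\R^3$ of class $\mathcal{C}^{1,1}$, of arbitrary topology. Its outer unit normal is denoted by $\nu$.

With unit permittivity and permeability, a time-harmonic field of frequency $\omega$ satisfies $\cu E={\rm i}\omega H$ and $\cu H=-{\rm i}\omega E$. Eliminating $H$ and writing $\lambda=\omega^2$ leads to the problem
\begin{equation}\label{maxwell}
\left\{
\begin{array}{ll}
\cu\cu E=\lambda E,\quad \di E=0, & \text{in }\Omega,\\
\nu\times E=0, & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
A multiple eigenvalue may split under a deformation $\Phi$ of $\Omega$, and then the ordered eigenvalues need not be differentiable in $\Phi$. P.~D.~Lamberti and M.~Zaccaron \cite[Theorem~4.5]{LZ} proved that their elementary symmetric functions are nevertheless real-analytic, and computed the differentials. For a simple eigenvalue with $L^2$-normalized eigenvector $E$, and for the deformations $x\mapsto x+t\zeta(x)$, their formula is
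\begin{equation}\label{simple}
\frac{d\lambda}{dt}\Big|_{t=0}=\int_{\partial\Omega}\bigl(\lambda|E|^2-|\cu E|^2\bigr)\,\zeta\cdot\nu\,d\sigma .
\end{equation}
We give a simpler proof of their full result, which is Theorem~\ref{main} below.

In physics, \eqref{simple} is the rule of J.~M\"uller and J.~C.~Slater, which expresses the frequency shift through the electric and magnetic energies of the volume removed from the cavity; see \cite{Kos} for its history. The textbook derivation \cite[Ch.~7]{Har} pushes the wall inward and replaces the perturbed field by the unperturbed one, without estimating the error. A formula for simple eigenvalues was proved by S.~Jimbo \cite{Jim}, and a heuristic derivation by Hirakawa is discussed in \cite{LZ}.

The proof in \cite{LZ} transforms the curl and the divergence to a fixed domain and applies the abstract theory of \cite{LL} to the resolvent. It then differentiates the coefficients, and turns the resulting volume integrals into a surface integral by a long series of integrations by parts. The closest later work is that of Lamberti, D.~Pauly and Zaccaron \cite{LPZ1,LPZ2}, which also covers Lipschitz deformations, variable coefficients and mixed boundary conditions; these are not considered here. It too obtains the surface formula by differentiating the coefficients and then integrating by parts.

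Our method bypasses these computations. Once a differential is known to exist, it is determined by its values on the open cone $\{\zeta:\zeta\cdot\nu<0\}$. For such $\zeta$ and small $t>0$ the perturbed cavity $\Omega_t$ lies inside $\Omega$. Put $Q_U(w)=\int_U(|\cu w|^2-\lambda|w|^2)\,dx$. Since $E$ is in the kernel of $Q_\Omega$, extension by zero gives the exact identity
\begin{equation}\label{idea}
Q_{\Omega_t}(v)=Q_{\Omega\setminus\Omega_t}(E)+Q_{\Omega_t}(v-E)
\qquad\text{for all } v\in H_0(\cu,\Omega_t).
\end{equation}
If $v$ is the normalized perturbed eigenvector, the left-hand side is the increment of the eigenvalue and the last term is $O(t^2)$. The remaining term is the integral of a fixed function over a thin layer, and it gives \eqref{simple}. The same identity handles multiple eigenvalues.

Thus the proof is a rigorous form of the M\"uller--Slater picture. For scalar problems, eigenfunctions on overlapping or nested domains are compared directly by V.~Kozlov and J.~Thim, see \cite{Koz,Thim}. For analyticity we use the classical Riesz projection \cite{Kato} to pass to finite dimension, as in \cite{LL,LPZ2}. We restrict the two quadratic forms, rather than the resolvent, to its range. This removes the orthonormalization, the differentiation of the resolvent and the passage from $(1+\lambda)^{-1}$ back to $\lambda$. Beyond textbook analysis, the only result we quote is the Gaffney inequality. The assumption $E\in H^2$ made in \cite{LZ} is not needed; surface formulas based on the Gaffney inequality are also given in \cite{LPZ2}.

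Section~\ref{prelim} sets up the eigenvalue problem. Section~\ref{trans} contains two elementary lemmas on deformations. In Section~\ref{analytic} we state and prove the theorem.

\section{Preliminaries on the penalized problem}\label{prelim}

Functions are real-valued, vectors are columns, and $(Du)_{ij}=\partial_ju_i$. The spaces $H(\cu,\Omega)$ and $H(\di,\Omega)$ consist of the fields in $L^2(\Omega)^3$ whose curl, respectively divergence, is in $L^2$, with the graph norms. The closures of $\mathcal{C}_c^\infty(\Omega)^3$ in them are $H_0(\cu,\Omega)$ and $H_0(\di,\Omega)$. These are the kernels of the tangential and of the normal trace \cite[Ch.~I, \S2]{GR}. We set
\[
\xn(\Omega)=H_0(\cu,\Omega)\cap H(\di,\Omega),\qquad
\xt(\Omega)=H(\cu,\Omega)\cap H_0(\di,\Omega).
\]
We use the Gaffney inequality in the following form, see \cite[Theorems~2.9 and~2.12]{ABDG}.

\begin{thm}\label{gaffney}
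If $\Omega$ is a cavity, then $\xn(\Omega)$ and $\xt(\Omega)$ are continuously embedded in $H^1(\Omega)^3$.
\end{thm}

In particular $\xn(\Omega)=\{u\in H^1(\Omega)^3:\nu\times u=0\text{ on }\partial\Omega\}$, and this space is compactly embedded in $L^2(\Omega)^3$. As in \cite{CD,LZ}, we fix a penalty parameter $\tau>0$, put
\[
a_\Omega(u,w)=\int_\Omega(\cu u\cdot\cu w+\tau\di u\,\di w)\,dx,\qquad
b_\Omega(u,w)=\int_\Omega u\cdot w\,dx,
\]
and look for $\lambda\in\R$ and $u\in\xn(\Omega)\setminus\{0\}$ such that
\begin{equation}\label{pen}
a_\Omega(u,w)=\lambda\, b_\Omega(u,w)\qquad\text{for all }w\in\xn(\Omega).
\end{equation}
By the spectral theorem, the eigenvalues, repeated according to multiplicity, form a divergent sequence $0\le\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ given by the min-max principle, and the eigenvectors span a dense subspace of $\xn(\Omega)$.

\begin{defn}
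A solution $E$ of \eqref{pen} with $\di E=0$ is a Maxwell eigenvector, and the corresponding $\lambda$ is a Maxwell eigenvalue.
\end{defn}

\begin{lem}\label{eigen}
Let $E$ be a Maxwell eigenvector with eigenvalue $\lambda$ in a cavity $\Omega$. Then $\cu E\in H^1(\Omega)^3$ and
\begin{equation}\label{kernel}
\int_\Omega(\cu E\cdot\cu w-\lambda E\cdot w)\,dx=0\qquad\text{for all }w\in H_0(\cu,\Omega).
\end{equation}
\end{lem}

\begin{proof}
For $w\in\mathcal{C}_c^\infty(\Omega)^3$, \eqref{kernel} is \eqref{pen}, and the general case follows by density. In particular $\cu\cu E=\lambda E\in L^2(\Omega)^3$. If test fields $w_k$ tend to $E$ in $H(\cu,\Omega)$, then the divergence-free test fields $\cu w_k$ tend to $\cu E$ in $H(\di,\Omega)$. Hence $\cu E\in\xt(\Omega)\subset H^1(\Omega)^3$.
\end{proof}

\section{Transplantation and inward perturbations}\label{trans}

Let $\Omega$ be a cavity. The admissible deformations are those of \cite{LZ}:
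\[
\AO=\bigl\{\Phi\in\CO:\ \Phi\text{ is injective and }\det D\Phi\neq0\text{ on }\overline\Omega\bigr\}.
\]
By the inverse function theorem and compactness, each $\Phi\in\AO$ extends to a $\mathcal{C}^{1,1}$ diffeomorphism of a neighbourhood of $\overline\Omega$. So $\Phi(\Omega)$ is a cavity and $\Phi$ is bi-Lipschitz on $\overline\Omega$; the latter implies that $\AO$ is open in $\CO$. We write $\lambda_j[\Phi]=\lambda_j(\Phi(\Omega))$. The identity deformation is denoted by $\id$, and identity operators and matrices by $I$.

Let $X$ be $\xn(\Omega)$ with the scalar product $\langle\cdot,\cdot\rangle=a_\Omega+b_\Omega$. The covariant Piola transform $u^\Phi$ of a field $u$ on $\Omega$ is defined by
\[
u^\Phi\circ\Phi=(D\Phi)^{-T}u .
\]
Since $D\Phi$ and its inverse are Lipschitz, $u\mapsto u^\Phi$ is an isomorphism of $H^1(\Omega)^3$ onto $H^1(\Phi(\Omega))^3$. It takes $X$ onto $\xn(\Phi(\Omega))$, because $(D\Phi)^{-T}$ takes the normal lines of $\partial\Omega$ onto those of $\partial\Phi(\Omega)$. We define bounded operators $A_\Phi,B_\Phi$ on $X$ by
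\[
\langle A_\Phi u,w\rangle=a_{\Phi(\Omega)}(u^\Phi,w^\Phi),\qquad
\langle B_\Phi u,w\rangle=b_{\Phi(\Omega)}(u^\Phi,w^\Phi).
\]
Problem \eqref{pen} on $\Phi(\Omega)$ then reads $A_\Phi u=\lambda B_\Phi u$. Note that $A_\id+B_\id=I$ and that $B_\id$ is compact. Finally, we set
\[
\mathcal{D}v=(v,\cu v,\di v),\qquad L_\Phi u=(\mathcal{D}u^\Phi)\circ\Phi .
\]

\begin{lem}\label{piola}
The operators $L_\Phi:X\to L^2(\Omega)^7$ and $A_\Phi,B_\Phi:X\to X$ are real-analytic functions of $\Phi$ near $\id$, in the operator norm.
\end{lem}

\begin{proof}
Inversion is analytic in the Banach algebra $W^{1,\infty}(\Omega)^{3\times3}$, so $N=(D\Phi)^{-1}$ is analytic in $\Phi$ with values in that algebra. By the chain rule,
\[
u^\Phi\circ\Phi=N^Tu,\qquad (Du^\Phi)\circ\Phi=D(N^Tu)\,N .
\]
As $X$ embeds in $H^1(\Omega)^3$, it follows that $L_\Phi$ is a continuous polynomial in $N$. After a change of variables, $\langle A_\Phi u,w\rangle$ and $\langle B_\Phi u,w\rangle$ are integrals over $\Omega$ of fixed bilinear expressions in $L_\Phi u$ and $L_\Phi w$, multiplied by $\det D\Phi$.
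\end{proof}

We call $\zeta\in\CO$ \emph{inward} if $\zeta\cdot\nu<0$ on $\partial\Omega$. The inward fields form an open subset of $\CO$. This subset is not empty, since $-\nu$ is a uniform limit on $\partial\Omega$ of polynomial fields. The next lemma is standard, cf.\ \cite[\S5.2]{HP}.

\begin{lem}\label{layer}
Let $\zeta$ be inward, $\Phi_t=\id+t\zeta$ and $\Omega_t=\Phi_t(\Omega)$. Then $\Omega_t\subset\Omega$ for small $t>0$. If $f\in W^{1,p}(\Omega)$ with $1\le p<\infty$, then, as $t\to0^+$,
\begin{align}
f\circ\Phi_t&=f+t\,\nabla f\cdot\zeta+o(t)\qquad\text{in }L^p(\Omega),\label{shift}\\
\int_{\Omega\setminus\Omega_t}f\,dx&=-t\int_{\partial\Omega}f\,\zeta\cdot\nu\,d\sigma+o(t).\label{thin}
\end{align}
\end{lem}

\begin{proof}
Write $\Omega=\{\rho<0\}$ with $\rho\in\mathcal{C}^1(\R^3)$ and $\nabla\rho\ne0$ on $\partial\Omega$. For some $c>0$ we have $\nabla\rho\cdot\zeta\le-c$ near $\partial\Omega$ and $\rho\le-c$ in the rest of $\Omega$. Since $\rho\circ\Phi_t=\rho+t\nabla\rho\cdot\zeta+o(t)$ uniformly, $\Omega_t\subset\Omega$ for small $t>0$.

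For $f\in\mathcal{C}^1(\overline\Omega)$, the quotient $(f\circ\Phi_t-f)/t=\int_0^1((\nabla f)\circ\Phi_{rt})\cdot\zeta\,dr$ tends uniformly to $\nabla f\cdot\zeta$, and its $L^p$ norm is at most $C\|\nabla f\|_{L^p(\Omega)}$ with $C$ independent of $f$ and $t$. Density gives \eqref{shift}. Since $\det D\Phi_t=1+t\di\zeta+O(t^2)$, we deduce that
\[
\int_{\Omega_t}f\,dx=\int_\Omega(f\circ\Phi_t)\det D\Phi_t\,dx=\int_\Omega f\,dx+t\int_\Omega\di(f\zeta)\,dx+o(t),
\]
and the divergence theorem gives \eqref{thin}.
\end{proof}

\section{Analyticity and the Hadamard formula}\label{analytic}

For a finite non-empty set $F\subset\N$ and $s=1,\dots,|F|$, let
\begin{align*}
\AO[F]&=\{\Phi\in\AO:\ \lambda_j[\Phi]\ne\lambda_l[\Phi]\text{ for all }j\in F,\ l\in\N\setminus F\},\\
\Theta_\Omega[F]&=\{\Phi\in\AO[F]:\ \lambda_j[\Phi]=\lambda_l[\Phi]\text{ for all }j,l\in F\},\\
\Lambda_{F,s}[\Phi]&=\sum_{\substack{j_1,\dots,j_s\in F\\ j_1<\dots<j_s}}\lambda_{j_1}[\Phi]\cdots\lambda_{j_s}[\Phi].
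\end{align*}
We can now prove the theorem of \cite{LZ}. The last step uses Lemma~\ref{key}, which is proved right afterwards and contains identity \eqref{idea}.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be a bounded domain of class $\mathcal{C}^{1,1}$, let $F\subset\N$ have $m$ elements, and let $1\le s\le m$. The set $\AO[F]$ is open in $\CO$, and $\Lambda_{F,s}$ is real-analytic on it.

Suppose that $\tilde\Phi\in\Theta_\Omega[F]$, and let $\lambda$ be the common value of $\lambda_j[\tilde\Phi]$, $j\in F$. Suppose that its eigenspace has a basis $E^{(1)},\dots,E^{(m)}$ of Maxwell eigenvectors, orthonormal in $L^2(\tilde\Phi(\Omega))^3$. Then, for every $\Psi\in\CO$ and with $\zeta=\Psi\circ\tilde\Phi^{-1}$,
\begin{equation}\label{hadamard}
d|_{\Phi=\tilde\Phi}\Lambda_{F,s}[\Psi]=\binom{m-1}{s-1}\lambda^{s-1}\sum_{l=1}^m\int_{\partial\tilde\Phi(\Omega)}\bigl(\lambda|E^{(l)}|^2-|\cu E^{(l)}|^2\bigr)\,\zeta\cdot\nu\,d\sigma .
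\end{equation}
\end{thm}

\begin{proof}
Fix $\tilde\Phi\in\AO[F]$. The map $\Phi\mapsto\Phi\circ\tilde\Phi^{-1}$ is a linear isomorphism of the $\mathcal{C}^{1,1}$ spaces. It takes $\AO$ onto $\mathcal{A}_{\tilde\Phi(\Omega)}$ and does not change the image domains. So we may assume that $\tilde\Phi=\id$, and work with $\Phi$ near $\id$.

\medskip\noindent\emph{Step 1: openness.} By the min-max principle,
\[
\frac1{1+\lambda_j[\Phi]}=\max_{\substack{V\subset X\\ \dim V=j}}\ \min_{\substack{u\in V\\ \langle u,u\rangle=1}}\frac{\langle B_\Phi u,u\rangle}{\langle(A_\Phi+B_\Phi)u,u\rangle}.
\]
As $\Phi\to\id$ we have $B_\Phi\to B_\id$ and $A_\Phi+B_\Phi\to I$ in norm, hence $\lambda_j[\Phi]\to\lambda_j[\id]$ for each $j$. Take disjoint closed discs in $\mathbb{C}$, centred at the distinct values of $\lambda_j[\id]$, $j\in F$, and containing no other eigenvalue of $\Omega$. Let $\Gamma$ be the union of their positively oriented boundaries. For $\Phi$ near $\id$, the eigenvalue $\lambda_j[\Phi]$ lies inside $\Gamma$ if $j\in F$ and outside $\Gamma$ otherwise. This holds by continuity for $j\le1+\max F$, and then by monotonicity for larger $j$. In particular $\Phi\in\AO[F]$.

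\medskip\noindent\emph{Step 2: analyticity.} For $z\in\Gamma$, the operator $zB_\id-A_\id=(z+1)B_\id-I$ is invertible on the complexification $X_{\mathbb{C}}$, by the Fredholm alternative. By Lemma~\ref{piola} and the analyticity of inversion in the Banach algebra $\mathcal{C}(\Gamma,\mathcal{L}(X_{\mathbb{C}}))$, the operator
\[
P_\Phi=\frac1{2\pi{\rm i}}\int_\Gamma(zB_\Phi-A_\Phi)^{-1}B_\Phi\,dz
\]
is defined and analytic near $\id$. If $A_\Phi u=\lambda_j[\Phi]B_\Phi u$, the integrand maps $u$ to $u/(z-\lambda_j[\Phi])$, so $P_\Phi u=u$ for $j\in F$ and $P_\Phi u=0$ for $j\notin F$. Since the eigenvectors span a dense subspace, $P_\Phi$ projects $X$ onto the $m$-dimensional space spanned by those with $j\in F$.

Let $E^{(1)},\dots,E^{(m)}$ be any $L^2$-orthonormal basis of $P_\id X$, and consider the analytic $m\times m$ matrices
\[
K_{il}=\langle A_\Phi P_\Phi E^{(i)},P_\Phi E^{(l)}\rangle,\qquad
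G_{il}=\langle B_\Phi P_\Phi E^{(i)},P_\Phi E^{(l)}\rangle .
\]
At $\Phi=\id$ we have $G=I$. Hence, near $\id$, $G$ is invertible and the vectors $P_\Phi E^{(l)}$ form a basis of $P_\Phi X$. The coordinate vector $c$ of an eigenvector with index $j\in F$ satisfies $Kc=\lambda_j[\Phi]Gc$. Therefore
\[
M=G^{-1}K\quad\text{is similar to}\quad\operatorname{diag}(\lambda_j[\Phi])_{j\in F}.
\]
So $\Lambda_{F,s}$ is the sum of the principal $s\times s$ minors of $M$, and it is analytic.

\medskip\noindent\emph{Step 3: the differential.} Under the assumptions of the second part, use the given basis in Step~2. At $\Phi=\id$ we have $M=K=\lambda I$. The differential of the $s\times s$ determinant at $\lambda I$ is $\lambda^{s-1}$ times the trace, and each diagonal entry of $M$ occurs in $\binom{m-1}{s-1}$ principal minors of order $s$. Moreover $M-\lambda I=G^{-1}(K-\lambda G)$, and the last factor vanishes at $\id$. Taking differentials at $\id$, we get $dM=d(K-\lambda G)$ and
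\[
d\Lambda_{F,s}=\binom{m-1}{s-1}\lambda^{s-1}\sum_{l=1}^m d(K_{ll}-\lambda G_{ll}).
\]
If $\zeta$ is inward, Lemma~\ref{key} applies with $E=E^{(l)}$ and $u_t=P_{\id+t\zeta}E^{(l)}$, and gives
\[
d(K_{ll}-\lambda G_{ll})[\zeta]=\int_{\partial\Omega}\bigl(\lambda|E^{(l)}|^2-|\cu E^{(l)}|^2\bigr)\,\zeta\cdot\nu\,d\sigma .
\]
Thus \eqref{hadamard} holds on the non-empty open set of inward fields. Both sides are linear in $\zeta$, so it holds for all $\zeta$.
\end{proof}

\begin{lem}\label{key}
Let $E$ be a Maxwell eigenvector with eigenvalue $\lambda$ in a cavity $\Omega$. Let $\zeta$ be inward, $\Phi_t=\id+t\zeta$, and $u_t=E+O(t)$ in $X$. Then, as $t\to0^+$,
\[
\langle(A_{\Phi_t}-\lambda B_{\Phi_t})u_t,u_t\rangle=t\int_{\partial\Omega}\bigl(\lambda|E|^2-|\cu E|^2\bigr)\,\zeta\cdot\nu\,d\sigma+o(t).
\]
\end{lem}

\begin{proof}
Let $t>0$ be small, so that $\Omega_t=\Phi_t(\Omega)\subset\Omega$, and let $v=u_t^{\Phi_t}\in\xn(\Omega_t)$. Recall that $Q_U(w)=\int_U(|\cu w|^2-\lambda|w|^2)\,dx$. The field $v$ is a limit of test fields in $H(\cu,\Omega_t)$. Its extension by zero therefore belongs to $H_0(\cu,\Omega)$, and has zero curl almost everywhere in $\Omega\setminus\Omega_t$. By \eqref{kernel} with $w=v$ and with $w=E$,
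\begin{equation}\label{split}
Q_{\Omega_t}(v)=Q_\Omega(v)=Q_\Omega(v-E)=Q_{\Omega\setminus\Omega_t}(E)+Q_{\Omega_t}(v-E).
\end{equation}

By Lemma~\ref{eigen}, $\mathcal{D}E=(E,\cu E,0)$ belongs to $H^1(\Omega)^7$. Lemma~\ref{piola} and \eqref{shift} give, respectively,
\[
(\mathcal{D}v)\circ\Phi_t=L_{\Phi_t}u_t=\mathcal{D}E+O(t),\qquad
(\mathcal{D}E)\circ\Phi_t=\mathcal{D}E+O(t)
\]
in $L^2(\Omega)^7$. Subtracting and changing variables, we obtain $\|\mathcal{D}(v-E)\|_{L^2(\Omega_t)}=O(t)$. Hence both $Q_{\Omega_t}(v-E)$ and $\|\di v\|^2_{L^2(\Omega_t)}$ are $O(t^2)$, and \eqref{split} yields
\[
\langle(A_{\Phi_t}-\lambda B_{\Phi_t})u_t,u_t\rangle
=Q_{\Omega_t}(v)+\tau\|\di v\|^2_{L^2(\Omega_t)}
=Q_{\Omega\setminus\Omega_t}(E)+O(t^2).
\]
It remains to apply \eqref{thin} to $f=|\cu E|^2-\lambda|E|^2\in W^{1,1}(\Omega)$.
\end{proof}

\end{document}
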